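\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem \ref{thm_basis}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gt}{\widetilde{\mathfrak{g}}}
\newcommand{\nt}{\widetilde{\mathfrak{n}}_+}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\LL}{L(k\Lambda_0)}
\newcommand{\NN}{N(k\Lambda_0)}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Principal subspaces via unfolded Dynkin diagrams]{Principal subspaces for the affine Lie algebras via unfolded Dynkin diagrams}
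\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, the same in all types, of the quasi-particle basis theorem of Georgiev, Butorac and Butorac--Ko\v{z}i\'{c} for the principal subspaces of the level $k\geqslant 1$ vacuum standard modules and generalized Verma modules of the untwisted affine Lie algebras. We unfold the level and the multiple edges of the Dynkin diagram into a single simply-laced diagram. Spanning and linear independence are then read off from one formula for a product of lattice vertex operators. The argument also covers the rectangular weights in the simply-laced types.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

B. L. Feigin and A. V. Stoyanovsky \cite{FS} attached to a standard module of an affine Lie algebra its principal subspace, and observed that the characters of such subspaces are sum sides of Rogers--Ramanujan-type identities. Quasi-particle bases explain these sums term by term. Their elements are monomials in the coefficients of powers of the simple root currents, subject to difference conditions.

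Let $\gt$ be the untwisted affine Lie algebra of a simple Lie algebra $\g$. The purpose of this paper is to give a simple proof of the main result of M. Butorac and S. Ko\v{z}i\'{c} \cite{BK}, which concerns the generalized Verma module $\NN$ and its simple quotient $\LL$. The sets $\Bf_V$ are recalled in Section \ref{sec3}.

\begin{thmA}
Let $\g$ be of any type, let $k\geqslant 1$ and let $V$ be $\NN$ or $\LL$. Then $\Bf_V$ is a basis of the principal subspace $W_V$.
\end{thmA}

The theorem was obtained one type at a time. Type $A_1$ is due to Feigin and Stoyanovsky \cite{FS}, type $A_l$ to G. Georgiev \cite{G}, types $B_l$, $C_l$ and $G_2$ to Butorac \cite{B1,B2,B3}, and types $D$, $E$ and $F$ to Butorac and Ko\v{z}i\'{c} \cite{BK}. In \cite{G,B1,B2,B3,BK} spanning is proved by straightening with several families of relations. Linear independence is proved by removing the quasi-particles one by one, using intertwining operators, simple currents or Weyl group translations chosen according to the type. The argument for $F_4$ ends in an appeal to the theorem for $C_3$.

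Our proof uses none of these operators, no straightening and no induction on the rank. We replace the $i$-th node of the Dynkin diagram by $k$, $2k$ or $3k$ nodes, according to the length of the root $\alpha_i$, and obtain a simply-laced diagram $\Gamma$. Each simple root current of $\gt$ becomes a sum of vertex operators for the root lattice of $\Gamma$, so that every product of quasi-particles is given by an explicit formula, namely \eqref{main}. From it we show that the monomials satisfying the difference conditions are exactly the leading monomials of the linear functionals on $W_{\LL}$. One inclusion is spanning and the other is linear independence. The case of $\NN$ follows by taking $k$ large. Apart from basic Lie theory, we only use the Frenkel--Kac construction and the standard description of integrable highest weight modules. In Section \ref{sec5} the same proof gives the second basis theorem of \cite{BK}, on rectangular weights.

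Several ideas are taken from earlier work. The study of the dual of $W_V$ through the specializations of its correlation functions goes back to \cite{FS}. The vanishing argument in Section \ref{sec44} is the usual one in that approach; see E. Ardonne, R. Kedem and M. Stone \cite[Sect.~3.4]{AKS}, who compute the characters in type $A$. Ardonne and Kedem \cite{AK} obtain upper bounds of this kind in all types from the Serre relations. Closest to our proof is the paper of Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama \cite{FJMMT}. They use sums of vertex operators to show that the upper bound is attained for $\widehat{\mathfrak{sl}}_2$, and their introduction outlines how this yields the character in the simply-laced types. Our vectors $\gamma_{i,n}$ and our use of the Heisenberg algebra in Section \ref{sec45} follow them. The order on monomials and the projection to one lattice weight come from \cite{G}. Folding is classical, as is its use for level one modules; see \cite{BT,GNOS} and \cite[Sect.~7.9]{K}. What we add is the observation that on $\Gamma$ a short root at level $k$ behaves like a long root at level $k\nu_i$, so that a single formula gives both bounds in every type, together with the leading monomial argument, which produces the basis itself and not only its character.

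\section{Preliminaries}\label{sec2}

Let $\g=\mathfrak{n}_-\oplus\h\oplus\mathfrak{n}_+$ be a complex simple Lie algebra with simple roots $\alpha_1,\ldots,\alpha_l$, maximal root $\theta$ and root vectors $x_\alpha$. We scale the invariant form $\langle\cdot,\cdot\rangle$ so that long roots have square length $2$, and put
$$\nu_i=2/\langle\alpha_i,\alpha_i\rangle\in\{1,2,3\}.$$
The simple roots are numbered as in \cite[Figure 1]{BK}. Thus $\alpha_1$ is long, every node $i>1$ of the Dynkin diagram has exactly one neighbor $i'<i$, and
$$\mu_i=\nu_i/\nu_{i'}$$
is an integer. Explicitly, $i'=i-1$, except that $l'=l-2,\,3,\,3,\,5$ in types $D_l$, $E_6$, $E_7$, $E_8$ respectively. The nonzero off-diagonal entries of the Cartan matrix are
\begin{equation}\label{cartan}
\alpha_{i'}(\alpha_i^\vee)=-\mu_i\qquad\text{and}\qquad\alpha_i(\alpha_{i'}^\vee)=-1\qquad\text{for }i>1.
\end{equation}

The affine Lie algebra is $\gt=\g\ot\CC[t,t^{-1}]\oplus\CC c\oplus\CC d$. Here $c$ is central and the elements $x(m)=x\ot t^m$ satisfy
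\begin{equation}\label{bracket}
[x(m),y(n)]=[x,y](m+n)+m\langle x,y\rangle\delta_{m+n,0}\,c,\qquad [d,x(m)]=m\,x(m).
\end{equation}
Write $\Lambda_0,\ldots,\Lambda_l$ for its fundamental weights and $L(\Lambda)$ for the irreducible module of dominant integral highest weight $\Lambda$. The generalized Verma module $\NN$ is induced from the one-dimensional module of $\g\ot\CC[t]\oplus\CC c\oplus\CC d$ on which $c$ acts by $k$ and the other summands act by zero. All these modules are graded by \emph{degree}: the highest weight vector has degree $0$ and $x(m)$ has degree $-m$. We need the following standard facts; see \cite[Cor.~10.4]{K} and \cite[Sect.~6.6]{LL}.
\begin{itemize}
\item[(F1)] A highest weight $\gt$-module on which all $x_\alpha(m)$ act locally nilpotently is irreducible.
\item[(F2)] The kernel of $\NN\to\LL$ is generated by the singular vector $x_\theta(-1)^{k+1}v_{\NN}$. In particular, it is zero in all degrees $\leqslant k$.
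\end{itemize}

\section{Quasi-particle bases of principal subspaces}\label{sec3}

Here we recall the definitions from \cite{G,BK} and formulate the two theorems.

\subsection{Quasi-particles}\label{sec31}
Let $V$ be one of the modules above and $v_V$ its highest weight vector. Its \emph{principal subspace} is
$$W_V=U(\nt)v_V,\qquad\text{where}\qquad\nt=\mathfrak{n}_+\ot\CC[t,t^{-1}].$$
By \eqref{bracket}, the currents $x_{\alpha_i}(z)=\sum_{m\in\ZZ}x_{\alpha_i}(m)z^{-m-1}$ satisfy
\begin{equation}\label{local}
[x_{\alpha_i}(z),x_{\alpha_i}(w)]=0\qquad\text{and}\qquad(z-w)[x_{\alpha_i}(z),x_{\alpha_j}(w)]=0.
\end{equation}
Hence the powers
$$x_{n\alpha_i}(z)=x_{\alpha_i}(z)^n=\sum_{m\in\ZZ}x_{n\alpha_i}(m)z^{-m-n}$$
act on $V$. The operator $x_{n\alpha_i}(m)$ is the \emph{quasi-particle} of color $i$, charge $n$ and energy $-m$. A \emph{quasi-particle monomial}, or simply a monomial, is an expression
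\begin{equation}\label{monomial}
u=u_{\alpha_l}\cdots u_{\alpha_1},\qquad u_{\alpha_i}=x_{n_{r_i,i}\alpha_i}(m_{r_i,i})\cdots x_{n_{1,i}\alpha_i}(m_{1,i}),
\end{equation}
where $r_i\geqslant 0$, the $m_{p,i}$ are integers and the charges of each color form a partition, $n_{1,i}\geqslant\cdots\geqslant n_{r_i,i}\geqslant 1$.

\subsection{Quasi-particle bases for \texorpdfstring{$\Lambda=k\Lambda_0$}{vacuum weights}}\label{sec32}
The difference conditions on \eqref{monomial} are the following, imposed for all $p$ and $i$:
\begin{align}
m_{p+1,i}&\leqslant m_{p,i}-2n_{p,i}\qquad\text{whenever } n_{p+1,i}=n_{p,i},\tag{$c_1$}\label{c1}\\
m_{p,i}&\leqslant-n_{p,i}+\sum_{q=1}^{r_{i'}}\min\{\mu_in_{q,i'},n_{p,i}\}-2(p-1)n_{p,i},\tag{$c_2$}\label{c2}\\
n_{p,i}&\leqslant k\nu_i.\tag{$c_3$}\label{c3}
\end{align}
The sum in \eqref{c2} is absent for $i=1$. Let $B_{\NN}$ consist of the monomials satisfying \eqref{c1} and \eqref{c2}, and let $B_{\LL}$ consist of those satisfying all three conditions. Denote by $\Bf_V$ the family of vectors $uv_V$ indexed by $u\in B_V$.

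\begin{thm}\label{thm_basis}
Let $\g$ be of any type, let $k\geqslant 1$ and let $V$ be $\NN$ or $\LL$. Then $\Bf_V$ is a basis of the principal subspace $W_V$.
\end{thm}

\subsection{Quasi-particle bases for rectangular weights}\label{sec33}
Suppose that $\g$ is simply laced. A weight $\Lambda=k_0\Lambda_0+k_j\Lambda_j$ is \emph{rectangular} if $j\neq 0$, the weight $\Lambda_j$ has level one and $k_0,k_j$ are positive integers. Put $k=k_0+k_j$, and define $B_{L(\Lambda)}$ and $\Bf_{L(\Lambda)}$ by \eqref{c1}, \eqref{c3} and
\begin{equation}\tag{$c_2'$}\label{c2p}
m_{p,i}\leqslant-n_{p,i}+\sum_{q=1}^{r_{i'}}\min\{n_{q,i'},n_{p,i}\}-2(p-1)n_{p,i}-\delta_{ij}\max\{n_{p,i}-k_0,0\}.
\end{equation}
The next theorem is due to \cite{G} in type $A$ and to \cite{BK} in types $D$ and $E$.

\begin{thm}\label{thm_rect}
If $\g$ is simply laced and $\Lambda$ is rectangular, then $\Bf_{L(\Lambda)}$ is a basis of $W_{L(\Lambda)}$.
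\end{thm}

\section{Proof of Theorem \ref{thm_basis}}\label{sec4}

Sections \ref{sec41}--\ref{sec45} deal with $V=\LL$, whose highest weight vector we denote by $v$. The generalized Verma module is treated in Section \ref{sec46}.

\subsection{Linear order and leading monomials}\label{sec41}
Number the factors of a monomial \eqref{monomial} consecutively from right to left,
$$u=x_{n_r\alpha_{i_r}}(m_r)\cdots x_{n_1\alpha_{i_1}}(m_1).$$
Its \emph{charge-type} is $\Cc=((i_1,n_1),\ldots,(i_r,n_r))$ and its \emph{color-type} is $\kappa=\sum_an_a\alpha_{i_a}$. We fix $\kappa$ and consider only monomials of this color-type. They have finitely many charge-types, and in each of them the color $i_a$ is determined by $n_1,\ldots,n_{a-1}$. Order the charge-types lexicographically by $(n_1,n_2,\ldots)$. Order the monomials first by charge-type and then lexicographically by $(m_1,m_2,\ldots)$.

The vector $uv$ is the coefficient of $z^u=\prod_az_a^{-m_a-n_a}$ in
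$$X_\Cc=x_{n_r\alpha_{i_r}}(z_r)\cdots x_{n_1\alpha_{i_1}}(z_1)v.$$
Let $W$ be the subspace of $W_{\LL}$ of $\h$-weight $\kappa$. Let $W^*$ be its graded dual, that is, the space of functionals vanishing in all but finitely many degrees. For $\xi\in W^*$ the series $\xi(X_\Cc)$ lies in the field
$$\KK=\CC((z_r))\cdots((z_2))((z_1)).$$
We regard rational functions as elements of $\KK$, so that negative powers of $z_b-z_a$ with $a<b$ are expanded in nonnegative powers of $z_a$. For nonzero $F\in\KK$ let $\low F$ be the product of powers of $z_1,\ldots,z_r$ that occurs in $F$ and has the lexicographically least exponent vector. Clearly $\low(F_1F_2)=\low F_1\cdot\low F_2$.

\begin{lem}\label{lem_lead}
For every nonzero $\xi\in W^*$ there is a greatest monomial $u$ with $\xi(uv)\neq0$. Its charge-type is the greatest $\Cc$ with $\xi(X_\Cc)\neq0$, and $z^u=\low\xi(X_\Cc)$.
\end{lem}

\begin{proof}
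The $x_{\alpha_i}(m)$ generate $\nt$, so $\xi(x_{\alpha_{j_r}}(z_r)\cdots x_{\alpha_{j_1}}(z_1)v)\neq0$ for some sequence of colors. This series stays nonzero when multiplied by $\prod_{a<b}(z_b-z_a)$, because $\KK$ is a field. After the multiplication, \eqref{local} allows us to sort the currents by color. Hence $\xi(X_\Cc)\neq0$ for some $\Cc$. The rest is the definition of the order.
\end{proof}

We call this $u$ the \emph{leading monomial} of $\xi$. Everything rests on the following statement, which is proved in Sections \ref{sec44} and \ref{sec45}.

\begin{pro}\label{pro}
The leading monomials of the nonzero elements of $W^*$ are exactly the elements of $B_{\LL}$ of color-type $\kappa$.
\end{pro}

The proposition implies Theorem \ref{thm_basis} for $\LL$. Indeed, it shows that no nonzero $\xi\in W^*$ kills all the vectors $uv$ with $u\in B_{\LL}$ of color-type $\kappa$. These vectors are homogeneous, so they span $W$. Given a nontrivial linear relation among them, let $u$ be the least monomial with a nonzero coefficient. A functional with leading monomial $u$ kills every term of the relation except that of $u$, which is a contradiction.

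\subsection{The unfolded diagram and the construction of \texorpdfstring{$\LL$}{the standard module}}\label{sec42}
Let $\Gamma$ be the graph with vertices and edges
$$(i,s)\quad\text{for }1\leqslant i\leqslant l,\ 1\leqslant s\leqslant k\nu_i;\qquad\quad(i,s)\ \text{---}\ (i',\lceil s/\mu_i\rceil)\quad\text{for }i>1.$$
Thus, for $i>1$,
\begin{equation}\label{valence}
\begin{gathered}
\text{a vertex of color $i$ has one neighbor of color $i'$,}\\
\text{a vertex of color $i'$ has $\mu_i$ neighbors of color $i$.}
\end{gathered}
\end{equation}
The graph has $k$ connected components, on which $\lceil s/\nu_i\rceil=1,\ldots,k$ respectively. If $\g$ is simply laced, each component is the Dynkin diagram of $\g$. For $\g=B_l,C_l,F_4,G_2$ each is the diagram $D_{l+1},A_{2l-1},E_6,D_4$ respectively.

Let $\g_\Gamma$ be the semisimple Lie algebra with diagram $\Gamma$, simple roots $\beta_{i,s}$, root lattice $Q$ and Chevalley generators $e_{i,s},f_{i,s}$. We identify its Cartan subalgebra $\h_\Gamma$ with $\h_\Gamma^*$ by the invariant form in which all roots have square length $2$. Set
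$$e_i=\sum_se_{i,s},\qquad f_i=\sum_sf_{i,s},\qquad h_i=\sum_s\beta_{i,s}.$$
Comparing \eqref{valence} with \eqref{cartan} gives $\langle h_i,\beta_{j,s}\rangle=\alpha_j(\alpha_i^\vee)$. Therefore
$$[e_i,f_j]=\delta_{ij}h_i,\qquad[h_i,e_j]=\alpha_j(\alpha_i^\vee)e_j,\qquad[h_i,f_j]=-\alpha_j(\alpha_i^\vee)f_j.$$
As $\g_\Gamma$ is finite-dimensional, the Serre relations follow by $\mathfrak{sl}_2$-theory. We obtain an embedding $\g\subset\g_\Gamma$ with $x_{\alpha_i}=e_i$ and $\alpha_i^\vee=h_i$. Since $\langle h_1,h_1\rangle=2k$ and $\alpha_1$ is long, the form of $\g_\Gamma$ restricts to $k$ times the form of $\g$.

We now recall the Frenkel--Kac construction \cite{FK,S}; see \cite[Chaps.~7, 8]{FLM} or \cite[Sects.~6.4, 6.5]{LL}. The space
$$V_Q=M(1)\ot\CC[Q],\qquad\text{where}\qquad M(1)=S(\h_\Gamma\ot t^{-1}\CC[t^{-1}]),$$
is a level one module for the affinization of $\g_\Gamma$, and $\g_\Gamma\ot\CC[t]$ kills $\vac=1\ot e^0$. The summand $M(1)\ot e^\lambda$ has $\h_\Gamma$-weight $\lambda$ and lowest degree $\langle\lambda,\lambda\rangle/2$. The current of $e_{i,s}$ is the vertex operator $Y(e^{\beta_{i,s}},z)$. For $\lambda_1,\ldots,\lambda_r\in Q$ one has
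\begin{equation}\label{FK}
Y(e^{\lambda_r},z_r)\cdots Y(e^{\lambda_1},z_1)\vac=\pm E(\lambda_1,\ldots,\lambda_r),
\end{equation}
where
$$E(\lambda_1,\ldots,\lambda_r)=\prod_{a<b}(z_b-z_a)^{\langle\lambda_a,\lambda_b\rangle}\,
\exp\Big(\sum_{a=1}^r\sum_{m\geqslant1}\frac{z_a^m}{m}\lambda_a(-m)\Big)\ot e^{\lambda_1+\cdots+\lambda_r}.$$

By restriction, $V_Q$ is a $\gt$-module of level $k$. Each $x_\alpha(m)$ acts locally nilpotently on it: its $N$-th power changes the degree linearly in $N$ and raises the eigenvalue of $\alpha^\vee$ by $2N$, whereas the degree of a nonzero weight vector grows at least quadratically with that eigenvalue. By (F1) we may therefore identify $\LL$ with $U(\gt)\vac$ and $v$ with $\vac$. Then
$$x_{\alpha_i}(z)=\sum_{s=1}^{k\nu_i}Y(e^{\beta_{i,s}},z).$$

For $S\subset\{1,\ldots,k\nu_i\}$ write $\beta_{i,S}=\sum_{s\in S}\beta_{i,s}$. Our basic formula is
\begin{equation}\label{main}
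X_\Cc=n_1!\cdots n_r!\sum_{S_1,\ldots,S_r}\pm E(\beta_{i_1,S_1},\ldots,\beta_{i_r,S_r}),
\end{equation}
where $S_a$ runs over the $n_a$-element subsets of $\{1,\ldots,k\nu_{i_a}\}$. To obtain it, give each current in $X_\Cc$ its own variable, expand by \eqref{FK}, and then identify the variables belonging to the same quasi-particle. Negative powers occur only between variables of different colors, and are always expanded in the variable of the smaller color, so the identification may be carried out in the rational functions. A term that uses one vertex twice within a quasi-particle has a factor $(z-w)^2$ and disappears. Distinct vertices of one color are orthogonal and their currents commute, so the $n_a!$ orderings of $S_a$ contribute equally. Note that this derivation does not use the order of the charges within a color.

\subsection{The difference conditions}\label{sec43}
The vectors
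$$\gamma_{i,n}=\beta_{i,1}+\cdots+\beta_{i,n},\qquad 1\leqslant i\leqslant l,\quad1\leqslant n\leqslant k\nu_i,$$
form a basis of $\h_\Gamma$. By the definition of $\Gamma$,
\begin{equation}\label{gram}
\langle\gamma_{i,n},\gamma_{i,\tilde n}\rangle=2\min\{n,\tilde n\},\qquad
\langle\gamma_{i,n},\gamma_{i',\tilde n}\rangle=-\min\{n,\mu_i\tilde n\},
\end{equation}
and vectors of distinct nonadjacent colors are orthogonal. By \eqref{valence}, at most $\min\{n,\mu_i\tilde n\}$ edges join any $n$ vertices of color $i$ to any $\tilde n$ vertices of color $i'$. Hence
\begin{equation}\label{ineq}
\langle\beta_{i,S},\beta_{j,T}\rangle\geqslant\langle\gamma_{i,|S|},\gamma_{j,|T|}\rangle\qquad\text{for }i\neq j.
\end{equation}

For a charge-type $\Cc$ satisfying \eqref{c3} put
$$\gamma_a=\gamma_{i_a,n_a}\qquad\text{and}\qquad G_\Cc=\prod_{a<b}(z_b-z_a)^{\langle\gamma_a,\gamma_b\rangle}.$$
Let $\Sc_\Cc$ be the ring of polynomials in $z_1,\ldots,z_r$ that are symmetric in each group of variables with the same color and charge.

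\begin{lem}\label{lem_diff}
A monomial $u$ of such a charge-type $\Cc$ satisfies \eqref{c1} and \eqref{c2} if and only if $z^u=\low(G_\Cc\,g)$ for some nonzero $g\in\Sc_\Cc$.
\end{lem}

\begin{proof}
We have $\low(z_b-z_a)=z_b$ for $a<b$. So, by \eqref{gram}, the variable of the $p$-th quasi-particle of color $i$ occurs in $\low G_\Cc$ with exponent
$$2(p-1)n_{p,i}-\sum_{q=1}^{r_{i'}}\min\{\mu_in_{q,i'},n_{p,i}\}.$$
Its exponent $d_{p,i}$ in $z^u/\low G_\Cc$ is therefore the right-hand side of \eqref{c2} minus $m_{p,i}$. Condition \eqref{c2} says that $d_{p,i}\geqslant0$. Condition \eqref{c1} says that $d_{p,i}\leqslant d_{p+1,i}$ whenever $n_{p,i}=n_{p+1,i}$. These inequalities describe exactly the exponent vectors of $\low g$ for nonzero $g\in\Sc_\Cc$, as the orbit sums show.
\end{proof}

\subsection{Spanning}\label{sec44}
We show that the leading monomial of any nonzero $\xi\in W^*$ belongs to $B_{\LL}$. Let $\Cc$ be its charge-type and $F=\xi(X_\Cc)$. Since $F\neq0$, the sum in \eqref{main} is not empty, so \eqref{c3} holds. By Lemmas \ref{lem_lead} and \ref{lem_diff} it remains to prove that $F\in G_\Cc\Sc_\Cc$.

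Extend $\xi$ to an element of the graded dual of $V_Q$. It turns each exponential in \eqref{main} into a polynomial. The exponents between variables of the same color are nonnegative, so \eqref{ineq} gives
\begin{equation}\label{poles}
F=P\cdot\prod_{a<b,\ i_a\neq i_b}(z_b-z_a)^{\langle\gamma_a,\gamma_b\rangle}\qquad\text{for a polynomial }P.
\end{equation}

Now let $a<b$ with $i_a=i_b=i$, so that $n_a\geqslant n_b$. Let $H$ be the series obtained from $\xi(X_\Cc)$ on replacing $x_{n_b\alpha_i}(z_b)$ by $x_{\alpha_i}(w_1)\cdots x_{\alpha_i}(w_{n_b})$. By \eqref{main}, it is a rational function whose denominator is a product of differences of variables of different colors. Up to the names of the variables, $H|_{w_p=z_a}$ equals $\xi(X_{\widetilde\Cc})$, where $\widetilde\Cc$ arises from $\Cc$ by replacing the charges $n_a,n_b$ with $n_a+1$ and $n_b-1$ ones, and sorting. Since $\widetilde\Cc>\Cc$, we get $H|_{w_p=z_a}=0$. The coefficients of $x_{\alpha_i}(z)$ commute, so the product rule gives also
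$$\frac{\partial H}{\partial w_p}\Big|_{w_p=z_a}=\frac1{n_a+1}\,\frac{\partial}{\partial z_a}\Big(H\big|_{w_p=z_a}\Big)=0.$$
Thus the numerator of $H$ is divisible by $\prod_{p=1}^{n_b}(w_p-z_a)^2$. Setting all $w_p=z_b$, we find that $P$ is divisible by $(z_b-z_a)^{2n_b}=(z_b-z_a)^{\langle\gamma_a,\gamma_b\rangle}$.

These factors are pairwise coprime, so $F/G_\Cc$ is a polynomial. It lies in $\Sc_\Cc$ because both $F$ and $G_\Cc$ are symmetric in the variables of the same color and charge.

\subsection{Linear independence}\label{sec45}
We show that any $u\in B_{\LL}$ of color-type $\kappa$ is a leading monomial. Let $\Cc$ be its charge-type and put $\gamma=\gamma_1+\cdots+\gamma_r$.

\begin{lem}\label{lem_unique}
Among the terms of the sums \eqref{main} for all $X_{\widetilde\Cc}$ with $\widetilde\Cc\geqslant\Cc$, the only one of $\h_\Gamma$-weight $\gamma$ is the term $E(\gamma_1,\ldots,\gamma_r)$ of $X_\Cc$.
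\end{lem}

\begin{proof}
Let $E(\lambda_1,\lambda_2,\ldots)$ be a term of weight $\gamma$. Let $a\leqslant r$ and assume inductively that $\lambda_b=\gamma_b$ for all $b<a$. Then $\widetilde\Cc$ and $\Cc$ agree before the $a$-th place, so $\lambda_a=\beta_{i_a,S}$ with $|S|\geqslant n_a$. Moreover,
$$\sum_{b\geqslant a}\lambda_b=\sum_{b\geqslant a}\gamma_b.$$
The charges of color $i_a$ in $\Cc$ weakly decrease, so the right-hand side involves no $\beta_{i_a,s}$ with $s>n_a$. Hence $S\subset\{1,\ldots,n_a\}$, which forces $\lambda_a=\gamma_a$.
\end{proof}

Let $p_m^{i,n}$ be the sum of $z_a^m$ over all $a$ with $(i_a,n_a)=(i,n)$. The surviving term is
$$E(\gamma_1,\ldots,\gamma_r)=G_\Cc\,\exp\Big(\sum_{i,n}\sum_{m\geqslant1}\frac{p_m^{i,n}}{m}\,\gamma_{i,n}(-m)\Big)\ot e^\gamma.$$
The $\gamma_{i,n}(-m)$ freely generate the polynomial ring $M(1)$. The coefficients of the exponential with respect to these generators are, up to nonzero scalars, all the products of the power sums $p_m^{i,n}$. Such products span $\Sc_\Cc$.

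By Lemma \ref{lem_diff}, choose $g\in\Sc_\Cc$ with $\low(G_\Cc\,g)=z^u$. We have just seen that some element of the graded dual of $M(1)$ maps the exponential to $g$. Regard it as a functional on $M(1)\ot e^\gamma$, extend it by zero to the other weight spaces of $V_Q$, and let $\xi$ be its restriction to $W$. By Lemma \ref{lem_unique},
$$\xi(X_{\widetilde\Cc})=0\quad\text{for }\widetilde\Cc>\Cc\qquad\text{and}\qquad\xi(X_\Cc)=\pm n_1!\cdots n_r!\,G_\Cc\,g.$$
So $u$ is the leading monomial of $\xi$. This proves Proposition \ref{pro}, and with it Theorem \ref{thm_basis} for $\LL$.

\subsection{The generalized Verma module}\label{sec46}
By the Poincar\'e--Birkhoff--Witt theorem,
$$W_{\NN}\cong U(\nt)\big/U(\nt)(\mathfrak{n}_+\ot\CC[t])$$
as graded $\nt$-modules. Hence neither $W_{\NN}$ nor $\Bf_{\NN}$ depends on $k$. To prove the theorem in a given color-type and degree, we may thus assume that $k$ exceeds both the degree and the total charge. Then \eqref{c3} holds automatically, and by (F2) the map $W_{\NN}\to W_{\LL}$ is an isomorphism in this degree. The claim now follows from the case of $\LL$, and Theorem \ref{thm_basis} is proved.\qed

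\begin{rem}
The diagram $\Gamma$ also explains the character formulae of \cite[Sect.~7]{BK}. Let $r_i^{(s)}$ be the number of quasi-particles of color $i$ and charge at least $s$, so that $\gamma=\sum_{i,s}r_i^{(s)}\beta_{i,s}$. By Lemma \ref{lem_diff}, the least degree of a basis vector of charge-type $\Cc$ is $\sum_an_a+\deg G_\Cc=\langle\gamma,\gamma\rangle/2$. Recording the degree by $q$ and the color-type by $y_1,\ldots,y_l$, we get
$$\ch W_{\LL}=\sum q^{\langle\gamma,\gamma\rangle/2}\prod_{i=1}^l\prod_{s=1}^{k\nu_i}\frac{y_i^{r_i^{(s)}}}{(q;q)_{r_i^{(s)}-r_i^{(s+1)}}},$$
where $(q;q)_r=(1-q)\cdots(1-q^r)$ and the sum is over $r_i^{(1)}\geqslant\cdots\geqslant r_i^{(k\nu_i)}\geqslant r_i^{(k\nu_i+1)}=0$.
\end{rem}

\section{Proof of Theorem \ref{thm_rect}}\label{sec5}

Now $\Gamma$ consists of $k$ copies of the diagram of $\g$. Define $\omega\in\h_\Gamma$ by $\langle\omega,\beta_{i,s}\rangle=1$ if $i=j$ and $s>k_0$, and $\langle\omega,\beta_{i,s}\rangle=0$ otherwise. The Frenkel--Kac construction identifies $M(1)\ot\CC[Q+\omega]$ with $L(\Lambda_0)^{\ot k_0}\ot L(\Lambda_j)^{\ot k_j}$. By (F1), the highest weight vector $v=1\ot e^\omega$ generates $L(\Lambda)$. Formula \eqref{FK}, and hence \eqref{main}, holds for this $v$ if the signs are replaced by nonzero constants, the lattice weight is shifted by $\omega$, and $E(\lambda_1,\ldots,\lambda_r)$ is multiplied by $\prod_az_a^{\langle\omega,\lambda_a\rangle}$; see \cite[Sects.~6.4, 6.5]{LL}. For $S\subset\{1,\ldots,k\}$ with $|S|=n$ we have
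\begin{equation}\label{omega}
\langle\omega,\beta_{i,S}\rangle\geqslant\delta_{ij}\max\{n-k_0,0\}=\langle\omega,\gamma_{i,n}\rangle.
\end{equation}

Multiply $G_\Cc$ by $\prod_az_a^{\langle\omega,\gamma_a\rangle}$, and shift all weights by that of $v$. By the equality in \eqref{omega}, Lemma \ref{lem_diff} holds with \eqref{c2p} in place of \eqref{c2}. By the inequality in \eqref{omega}, the polynomial $P$ in \eqref{poles} is divisible by the new factor, so Section \ref{sec44} again gives $F\in G_\Cc\Sc_\Cc$. Sections \ref{sec41} and \ref{sec45} need no further change. Thus Proposition \ref{pro} holds for $B_{L(\Lambda)}$, and Theorem \ref{thm_rect} follows.\qed

\end{document}
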